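\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\adp}{\mathsf{AD^+}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\ult}{\mathrm{Ult}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pv}{\mathrm{pv}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\is}{\trianglelefteq}
\newcommand{\pis}{\triangleleft}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\V}{\mathbb{V}}

\title{Full normalization for mouse pairs\\ from coarse branch uniqueness}
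\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Steel's book \cite{nitcis} introduces \emph{mouse pairs}, which are premice equipped with iteration strategies that condense well and normalize well. It shows that such pairs can be compared, and that they satisfy a Dodd--Jensen lemma. Normalizing well means roughly that the last model of a stack embeds into the last model of a single tree played by the same strategy.

Siskind and Steel \cite{ss} proved that under $\adp$ no embedding is needed. If $(M,\Sigma)$ is a strongly stable mouse pair and $s$ is a simple stack by $\Sigma$, then the last pair of $s$ is the last pair of a normal tree $X(s)$ by $\Sigma$. This is called \emph{full normalization}. We give a shorter proof of their theorem, which is Theorem \ref{main} below.

One point about the hypothesis should be stated plainly. In \cite{ss}, a stack of $\lambda$-tight normal trees is simple if the construction of $X(s)$ never leads to a premouse of type 2. We apply this to every ultrapower that the construction forms, including ultrapowers of the levels in dropdown sequences. The assumption displayed in \cite{ss} names only the models. On that narrower reading there is a case that we do not cover, in which a dropdown level to which no extender is applied has an ultrapower of type 2. The hypothesis is used only to apply Lemma \ref{condense}.

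The difficulty is to show that $X(s)$ is by $\Sigma$. Steel outlined a proof using pseudo-iteration trees in \cite{localhod}. The proof in \cite{ss} embeds $X(s)$ weakly into the embedding normalization of $s$, and pulls back a strategy for meta-iteration trees. It then compares such strategies, which requires embeddings and normalizations of meta-trees. Schlutzenberg \cite{fullnorm} treats transfinite stacks, but takes the necessary condensation of the strategy as a hypothesis.

Our argument runs as follows. By \cite{nitcis}, $\Sigma$ is induced by a background construction in a coarse $\Gamma$-Woodin universe $N^*$. To compute $\Sigma$, one lifts a tree to $N^*$, using resurrection maps to find backgrounds for its extenders. We allow other maps in place of the resurrection maps, and call the resulting data a \emph{certificate}. Certificates pass through ultrapowers, so $X(s)$ has one. The main step, Theorem \ref{certified}, is that every certified tree is by $\Sigma$.

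To prove it, we iterate $M$ twice against a construction in a second background universe, once by $\Sigma$ and once by a tree carrying a certificate. Both are ordinary normal trees. The strategies agree for a coarse reason: a branch of a tree on $N^*$ is correct as soon as a large enough part of its limit model embeds into an iterate of $N^*$, and the second background supplies the embedding. The Dodd--Jensen lemma then makes the two main branches equal, and this forces them to pass through a copy of the given tree. Beyond the results quoted from \cite{nitcis}, no tree embeddings or embedding normalizations occur, and there are no meta-trees.

Several ingredients are borrowed. Ruling out strategy disagreements by realizing a branch model in an iterate is the method of Sargsyan \cite{hodmice}, for strategies with branch condensation. Here it is applied to the coarse strategy, since $\Sigma$ need not have that property. The treatment of cores and of backgrounded extenders in Lemma \ref{past} follows \cite[Chapter 8]{nitcis}. The marks of \S\ref{comparison} are a form of Schlutzenberg's inflation \cite{stacks}. The rule of keeping them only while the two sides use the same extenders adapts the rule for gratuitous drops in \cite{ss}. The tree $X(s)$ is Steel's.\footnote{Lemma \ref{condense} is a form of his dropdown preservation lemma, part of which was found independently by Schlutzenberg; see \cite{fullnorm} and \cite[\S4.2]{ss}. The detours of \S\ref{routes} come from Steel's quasi-normal trees \cite{embnorm}.}

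Section 1 states the results we quote, from \cite{nitcis} and \cite{trang}. No result of \cite{ss} is used. Section 2 defines certificates, Section 3 proves that certified trees are by $\Sigma$, and Section 4 constructs $X(s)$ with its certificate. We assume familiarity with the fine structure and the conversion systems of \cite[Chapters 2--5]{nitcis}. Premice are Jensen-indexed pfs premice, either pure extender or least branch. Reducts and near elementarity are as in \cite[\S2]{trang}. We assume $\adp$ throughout.

\section{Background universes and lifts}

\subsection{Mouse pairs}

If $P$ has degree $k$, then $\rho(P)=\rho_{k+1}(P)$ and $\rho^-(P)=\rho_k(P)$. Raising or lowering the degree by one gives $P^+$ or $P^-$. \emph{Active} means extender-active and of degree $0$. The passive reduct $P^\pv$ of an active $P$ is not counted as an initial segment of $P$. For plus extenders we write $\lambda(E^+)=\lambda(E)$ and $\lh(E^+)=\lh(E)$. A map $\pi\colon P\to Q$ is \emph{exact} if $\pi(\rho^-(P))=\rho^-(Q)$.

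For $N\pis P$ let
\[
\rho(N,P)=\min\{\rho(A)\mid N\is A\pis P\},
\]
and let $\rho(N,N)=\infty$. A \emph{drop level} of $N$ in $P$ is an $A$ such that $N\is A\pis P$ and $\rho(A)<\rho(N,A)$. If a tree leaves $P$ by the top extender of $N$, then a later extender applied at this node is applied to $P$ or to one of these levels.

\begin{fact}[\cite{nitcis}, Chapters 4, 7 and 9]\label{pairs}\
\begin{enumerate}
\item[(a)] Iterates, initial segments and nearly elementary pullbacks of mouse pairs are mouse pairs, and their premice are solid. Iteration maps pull the tail strategy back to the original one. The strategy of a mouse pair is determined by its action on $\lambda$-separated trees.
\item[(b)] (Dodd--Jensen.) Suppose $k$ is a nearly elementary map of pairs from $(M,\Sigma)$ into an initial segment of an iterate of $(M,\Sigma)$. Then the segment is the whole iterate, the main branch does not drop, and the iteration map is pointwise at most $k$ on the ordinals.
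\item[(c)] In a plus tree on a strongly stable premouse, all models have type 1 and all branch maps are exact. Exact nearly elementary maps preserve drop levels and their projecta.
\item[(d)] If the main branch of a $\lambda$-separated tree drops, then the last model is unsound, the last drop is to its core, and the branch map from there is the anticore map. In such trees, a branch map determines the extenders used along the branch.
\end{enumerate}
\end{fact}

\begin{fact}[Condensation, \cite{trang}]\label{cond}
Let $P$ be the premouse of a mouse pair, let $H\in P$ be sound and of type 1, and let $\pi\colon H\to P$ be nearly elementary with $\alpha=\crit(\pi)\ge\rho(H)$. Then $H\pis P$, or $\alpha$ indexes an extender $E$ of $P$ and $H\pis\ult(P,E)$.
\end{fact}

Fix a strongly stable mouse pair $(M,\Sigma)$. The failure of Theorem \ref{main} is a $\Sigma^2_1$ statement, so by the Basis Theorem we may assume that $\Sigma$ has a $\mathbf{\Delta}^2_1$ code.

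\subsection{Coarse $\Gamma$-Woodin universes}

We use the following properties of Woodin's coarse $\Gamma$-Woodin tuples.

\begin{fact}[\cite{nitcis}, \S7.2]\label{woodin}
Given a $\mathbf{\Delta}^2_1$ set and a real, there is a coarse $\Gamma$-Woodin tuple whose countable model $N^*$ contains the real, with the set in $\Gamma$. It comes with a wellorder $w$, a $\mathbf{\Delta}^2_1$ strategy $\Sigma^*$ for stacks of nice normal trees, and a good pointclass $\Gamma_1\supseteq\Gamma$, such that:
\begin{enumerate}
\item[(a)] $N^*$ is a rank initial segment of an inner model on which $\Sigma^*$ acts. That model has trees projecting, in $V$, to each set projective in a universal $\Gamma_1$ set. So its iterates are closed under $C_{\Gamma_1}$ and compute the given set correctly, and iteration maps preserve this computation.
\item[(b)] If $\T$ is a normal tree of limit length on an iterate, played by $\Sigma^*$, then $\Sigma^*(\T)$ is the only cofinal branch $b$ such that $M_b^\T$ contains $C_{\Gamma_1}(V_{\delta(\T)},w\cap V_{\delta(\T)})$, where $V_{\delta(\T)}$ is the common part model.
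\end{enumerate}
\end{fact}

Part (b) comes from the uniqueness theorem of Martin and Steel \cite{ms}. Fix such a tuple for $\Sigma$ and a code of $M$. The letter $\N$ ranges over $\Sigma^*$-iterates of $N^*$.

Let $\Z$ be the class of trees on $\omega\times\mathrm{Ord}$ all of whose projected reals code pairs $(a,b)$ with $C_{\Gamma_1}(a)\subseteq b$. Membership in $\Z$ says that a product with one of the trees in (a) is wellfounded. So iterates compute $\Z$ correctly and iteration maps preserve it. Call a structure \emph{correct} if it embeds elementarily into some $(V_\theta,\in,w,\Z)^\N$ with $\theta$ inaccessible in $\N$.

\begin{lemma}\label{branch}
Let $\T$ be as in Fact \ref{woodin}(b), and let $b$ be a cofinal branch. If $(V_\theta,\in,w,\Z)^{M_b}$ is correct for some $\theta>\delta(\T)$, then $b=\Sigma^*(\T)$.
\end{lemma}

\begin{proof}
In an iterate, for each $\eta$, the collapse of $V_{\eta+1}$ forces that the generic code of $((V_\eta,w),V_{\eta+1})$ is in the projection of some fixed tree in $\Z\cap V_{\eta+\omega}$. To get the tree, keep the possible values of a name for a branch through the appropriate tree from (a), and collapse the ordinals.

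Let $r$ witness correctness. By elementarity, $M_b$ has such a tree $S$ for $\eta=\delta(\T)$. Take a generic code $x$. Then $x\in p[S]\subseteq p[r(S)]$, and $r(S)\in\Z$. So $b$ satisfies the condition in Fact \ref{woodin}(b).
\end{proof}

\subsection{Constructions}

Each $\N$ has a maximal background construction of the same kind as $M$. Its \emph{levels} $K$, with their induced strategies $\Omega_K$, are mouse pairs.

\begin{fact}[\cite{nitcis}, Chapters 3--5, 9 and 10]\label{constr}\
\begin{enumerate}
\item[(a)] The levels are distinct. Each proper initial segment of a level of degree $0$ is an initial segment of an earlier level. If $A\pis K$ and $\rho(A)=\rho(A,K)$, then $A^+$ is a level. It is the core of the preceding level $K'$, and the anticore map $A\to K'$ is exact and is the identity on $\rho(A)+1$.
\item[(b)] If $K$ is active with top extender $G$, then $\dom(G)$ is a level, and $G^+$ is a restriction of a nice background extender $G^*$. The length of $G^*$ is the least inaccessible above $\lambda(G)$ and the construction before $K$. The ultrapower by $G^*$ preserves $V_{\lh(G^*)}$, with $w$, and the construction before $K$. It has $K^\pv$ in place of $K$, and $K^\pv$ is a cardinal initial segment of $i_{G^*}(K)$.
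\item[(c)] If $L$ is earlier than such a $K$ and $o(L)<\crit(G^*)$, then the construction through $L$ belongs to $V_{\crit(G^*)}$.
\end{enumerate}
\end{fact}

For $N\pis K$, \emph{resurrection} takes the last drop level $A$ of $N$ in $K$, applies the anticore map in (a), and repeats with the image of $N$. It ends with a level $\Res_K[N]$ and a map $\sigma_K[N]\colon N\to\Res_K[N]$. Resurrecting first an intermediate segment and then the image of $N$ gives the same result.

\begin{fact}[Comparison, \cite{nitcis}, Chapters 8 and 9]\label{compare}
In any coarse $\Gamma$-Woodin universe with $\Sigma\in\Gamma$ in which $M$ is countable, there is a level $R$ with the following property. For each level $Q\le R$, the $\lambda$-separated tree $\T_Q$ on $M$ that is by $\Sigma$ and iterates away least extender disagreements with $Q$ has $(Q,\Omega_Q)$ as an initial segment of its last pair. If $Q<R$, then $\T_Q$ iterates \emph{strictly past} $Q$: the segment is proper or the main branch drops. If $Q=R$, neither happens.
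\end{fact}

\subsection{Lifts}

For a level $K$ of $\N$, let $\theta$ be the least inaccessible such that the construction through $K$, with its backgrounds, belongs to $V_\theta$. Let $\N[K]$ be $(V_\theta,\in,w,\Z)^\N$, with that part of the construction as a constant. We call such a structure $W$ a \emph{universe}, and $K$ its \emph{top level}. For earlier levels $L$, the universe $W[L]$ is defined in $W$.

\begin{definition}
A \emph{lift} of $P$ is a pair $\ell=(W,\varphi)$, where $W$ is a universe with top level $K$, and $\varphi\colon P\to K$ is nearly elementary with $\varphi(\rho^-(P))\le\rho^-(K)$. We put $\Lambda_\ell=\Omega_K^\varphi$.

A \emph{morphism} $(r,t)\colon(W,\varphi)\to(W',\varphi')$ consists of an elementary $r\colon W\to W'$ and a nearly elementary map $t$ of the premice, such that $r\circ\varphi=\varphi'\circ t$.
\end{definition}

Let $K_0$ be the level of $N^*$ to which $M$ iterates, and let $\varphi_0$ be the iteration map. Then $\ell_M=(N^*[K_0],\varphi_0)$ is a lift of $M$, and $\Lambda_{\ell_M}=\Sigma$.

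There are two operations on lifts. For $N\is P$, the \emph{restriction} of $\ell$ is
\[
\ell\rest N=\bigl(W[\Res_K[\varphi(N)]],\ \sigma_K[\varphi(N)]\circ\varphi\rest N\bigr).
\]
It induces the strategy that $\Lambda_\ell$ gives to $N$. Restriction is transitive and commutes with morphisms. The following is immediate from the description of resurrection.
\begin{equation}\label{local}
\parbox{0.86\textwidth}{If the last drop level $A$ of $N$ in $P$ has $\rho(A)<\rho^-(P)$, then $\ell\rest N$ depends only on $\varphi\rest A$ and $W[\varphi(A)^+]$.}
\end{equation}

Next, let $E$ be the top extender of $N$ or its plus version. Let $(W',\varepsilon)$ be a lift of $N$, called the \emph{exit lift}, and let $G^*$ be the background of its top level. Suppose $E$ applies to $P$, the maps $\varphi$ and $\varepsilon$ agree on $\dom(E)$, and $W$ and $W'$ have the same $V_{\crit(G^*)+1}$. Then
\[
\ult(\ell,E)=\bigl(\ult(W,G^*),\ [a,f]\mapsto i_{G^*}(\varphi(f))(\varepsilon(a))\bigr).
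\]
This is a lift of $\ult(P,E)$, provided that $\ult(W,G^*)$ is a universe.

The Shift Lemma applies to both coordinates. Suppose that morphisms out of $\ell$ and out of the exit lift agree on $\dom(E)$ and on $V_{\crit(G^*)+1}$. Then they induce a morphism of the ultrapowers. It commutes with the ultrapower maps, and agrees with the exit morphism below $\lambda(E)$ and below $\lh(G^*)$. The image of $E$ may be replaced by its plus version here.

\section{Certified trees}

\subsection{Routes}\label{routes}

\begin{definition}
Let $\ell=(W,\varphi)$ be a lift of $P$, and let $P'\pis P$ with $\rho(P')=\rho(P',P)$. A lift of $P'$ is obtained from $\ell$ by a \emph{step} if it has the form $(W[K'],\sigma\circ\varphi\rest P')$. Here $K'$ is earlier than the top level of $W$, and $\sigma\colon\varphi(P')\to K'$ is nearly elementary, belongs to $W$, and is the identity below $\varphi(\rho(P'))$.
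\end{definition}

The restriction $\ell\rest P'$ is one example.

A second kind of move is needed because the lift of a $\lambda$-tight tree sends $\lambda(E)$ far above its image under the exit map. Let $P$ be active with top extender $E$, so that $P^\pv=\ult(\dom(E),E)$. Using $\ell$ as exit lift, put
\[
\ell^\pv=\ult(\ell\rest\dom(E),E).
\]
This is a lift of $P^\pv$. Its universe belongs to $W$, and its map agrees with $\varphi$ below $\lambda(E)$. A \emph{detour} from $\ell$ is a step from $\ell^\pv$ to some $P'$ with $\rho(P')=\lambda(E)$.

\begin{definition}
Let $\ell$ be a lift of $P$ and let $N\is P$. A \emph{route} from $\ell$ for $N$ is a chain of \emph{stations}
\[
P=P_0\triangleright P_1\triangleright\dots\triangleright P_n=N,
\qquad \rho(P_1)\le\dots\le\rho(P_n),
\]
with lifts $\ell_i=(W_i,\varphi_i)$ of $P_i$, such that $\ell_0=\ell$ and each $\ell_{i+1}$ comes from $\ell_i$ by a step or a detour. The \emph{standard} route consists of the restrictions of $\ell$ to the drop levels.
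\end{definition}

Every drop level of $N$ is a station. A station $P_i$ with $i>0$ that is neither a drop level nor the start of a detour can be removed by composing two moves, and we always remove it. The definitions give the following agreement.
\begin{equation}\label{agree}
\parbox{0.86\textwidth}{If $i<j$, then $\varphi_i$ and $\varphi_j$ agree below $\rho(P_{i+1})$, and $W_i$ and $W_j$ have the same $V_{\varphi_i(\mu)+1}$ for each $\mu<\rho(P_{i+1})$.}
\end{equation}

A route is specified by finitely many elements of $W_0$. So a morphism $(r,t)\colon\ell\to m$ with $t$ exact carries a route for $N$ to a route from $m$ for $t(N)$. The restrictions of $(r,t)$ are morphisms between the corresponding lifts.

\begin{lemma}\label{shorten}
Given a route for $N$, and $N'\is N$, there is a route for $N'$ with the following lifts. Each drop level $A\is N$ of $N'$ has the lift $\ell_n\rest A$, as does $A=N'$. Each drop level of $N'$ that extends $N$ keeps its old lift.
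\end{lemma}

\begin{proof}
Follow the old route as long as the next station has projectum at most $o(N')$, ending at $P_i$ say. Continue with the standard route from $\ell_i$ for $N'$. If $i<n$, the drop levels of $N'$ in $P_i$ lie below the cardinal $\rho(P_{i+1})$. By (\ref{agree}), (\ref{local}) and Fact \ref{constr}(b), restricting $\ell_i$ or $\ell_n$ to them gives the same result.
\end{proof}

We call this the \emph{shortened} route.

\subsection{Certificates}

\begin{definition}
Let $\T$ be a normal plus tree, with models $M_\alpha$ and extenders $E_\alpha$, and let $N_\alpha=M_\alpha|\lh(E_\alpha)$. A \emph{certificate} for $\T$ over $\ell_0$ gives a lift $\ell_\alpha$ of each $M_\alpha$, and a route from $\ell_\alpha$ for each $N_\alpha$, subject to two conditions.
\begin{enumerate}
\item If $E_\alpha$ is applied to $P\is M_\beta$, then $\ell_{\alpha+1}=\ult(\ell,E_\alpha)$. Here $\ell$ is the lift of $P$ on the route at $\beta$, and the exit lift is the last lift on the route at $\alpha$.
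\item At a limit $\alpha$, the lift $\ell_\alpha$ is the direct limit along $[0,\alpha)_\T$.
\end{enumerate}
The certificate is \emph{standard} if all its routes are standard.
\end{definition}

A standard certificate is a conversion system in the sense of \cite{nitcis}, cut down to the universes of its levels. Thus a tree is by $\Lambda_{\ell_0}$ iff it has a standard certificate over $\ell_0$, and the tail strategy is then induced by the last lift.

\begin{lemma}\label{structure}
Let $\T$ be a certified tree.
\begin{enumerate}
\item[(a)] Let $\alpha<\beta$. Let $\ell$ lie on a route from $\ell_\beta$ for a segment longer than all earlier extenders. Let $\ell^\sharp$ be the exit lift at $\alpha$ if $E_\alpha$ has plus type, and the passive version $(\cdot)^\pv$ of that lift otherwise. Then the maps of $\ell$ and $\ell^\sharp$ agree on $N_\alpha^\pv$, and $\ell\rest N=\ell^\sharp\rest N$ for $N\pis N_\alpha^\pv$. The universe of $\ell$ agrees with the exit universe at $\alpha$ below the length of its background.
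\item[(b)] Suppose $\T$ has a last node, and we are given a route from the last lift for an extender longer than the earlier ones. Then the normal extension by that extender is certified.
\item[(c)] Suppose $\T$ has limit length, and let $\delta$ be the supremum of the lengths of its backgrounds. There is a cofinal branch $b$ such that $\T^\frown b$ is certified. It is the only cofinal branch with finitely many drops whose direct limit universe has a correct rank initial segment of height greater than $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps in (a) agree by induction on $\beta$. Indeed, $\lh(E_\alpha)$ is a cardinal of $M_\beta$ and is at most $\rho^-(M_\beta)$. So by (\ref{agree}), all maps on the route at $\beta$ agree below $\lh(E_\alpha)$. The map of $\ell_{\beta+1}$ agrees with the exit map at $\beta$ below $\lambda(E_\beta)\ge\lh(E_\alpha)$. The case $\beta=\alpha+1$ holds by definition.

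For the rest, suppose first that there are no detours. Let the universe of $\ell_0$ be $\N[K]$. Let $\T^*$ be the tree on $\N$ that has the tree order of $\T$ and uses the backgrounds $G_\alpha^*$ of the exit lifts. We check by induction that $\T^*$ is normal and by $\Sigma^*$, and that each universe at $\alpha$ is a universe of $M_\alpha^{\T^*}$.

Let $\alpha<\beta$, and let $\mu$ be $\crit(E_\beta)$ or a measurable cardinal of $N_\beta$. Its image $\mu^*$ under the exit map at $\beta$ is the critical point of a background.
\begin{itemize}
\item If $\mu<\lambda(E_\alpha)$, then $\mu^*<\lh(G_\alpha^*)$ by the agreement of the maps.
\item If $\mu\ge\lambda(E_\alpha)$ and $E_\alpha$ is not of plus type, then $\mu^*\ge i_{G_\alpha^*}(\crit(G_\alpha^*))\ge\lh(G_\alpha^*)$.
\item If $\mu\ge\lambda(E_\alpha)$ and $E_\alpha$ is of plus type, then $\mu>\lh(E_\alpha)$. So $\mu^*$ is above the height of the exit level at $\alpha$, and $\mu^*>\lh(G_\alpha^*)$ by Fact \ref{constr}(b),(c).
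\end{itemize}
Thus $\T^*$ applies its extenders as normality requires. Their lengths increase. If $E_\alpha$ is of plus type, this is because $N_\beta$ has a measurable above $\lh(E_\alpha)$. Otherwise the bound in the second case applies to $\lambda(E_\beta)$. Normality, with (\ref{local}) and Fact \ref{constr}(b), gives the rest of (a). Together with (\ref{agree}), it gives (b).

Along a branch, the top level is never later than the image of a previous top level, and it is strictly earlier after a drop. So the branch chosen by $\Sigma^*$ has finitely many drops, and its direct limit is a lift. Lemma \ref{branch} gives the uniqueness in (c).

Now allow detours. Before each $E_\alpha$, insert in order the top extenders of the stations at which its route makes detours, using the lifts of those stations as exit lifts. The ordinals $\lambda(E)$ do not decrease along the longer list. So we obtain a quasi-normal tree, which has the old models among its models.

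If the top extender of $P$ is inserted, then $P^\pv$ is a cardinal initial segment of the next model, whose lift restricts to $\ell^\pv$ there. The detour has therefore become a step. It still goes to an earlier level, because the domain of the lifted extender is a level no later than the one to which that extender is applied.

The argument above applies to the longer tree, since for extenders not of plus type it needs agreement only below $\lambda(E)$. An extender applied to an inserted model always causes a drop. So cofinal branches of the two trees with finitely many drops correspond, and have the same limits.
\end{proof}

In (c), the whole direct limit universe has height greater than $\delta$. So it suffices to embed that universe into a universe.

\begin{lemma}\label{pullback}
If $(r,t)\colon\ell\to\ell'$ is a morphism, then $\Lambda_\ell=\Lambda_{\ell'}^t$.
\end{lemma}

\begin{proof}
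Pullbacks compose, so we may assume $t=\id$. For a tree by both strategies, the Shift Lemma gives morphisms from its standard certificate over $\ell$ to its standard certificate over $\ell'$. At a limit, these embed one direct limit into the other, along the branch chosen by $\Lambda_{\ell'}$. Apply Lemma \ref{structure}(c).
\end{proof}

\begin{lemma}\label{dj}
Let $\T$ be certified over $\ell_M$, with last model $P$. Let $m$ be a lift of $Q\is P$, obtained from the last lift by a route as in Lemma \ref{structure}(a) followed by a restriction. Suppose $k\colon(M,\Sigma)\to(Q,\Lambda_m)$ is nearly elementary. Then $Q=P$, the main branch does not drop, and $i^\T\le k$ pointwise.
\end{lemma}

\begin{proof}
Let $m=(\N[K],\varphi)$, where $\N$ is the model reached in the proof of Lemma \ref{structure}, and let $j\colon N^*\to\N$ be the iteration map. That proof shows that $K$ is no later than $j(K_0)$, and is earlier unless $Q=P$ and the main branch does not drop. In $\N$, the pair $(M,\Sigma)$ iterates to $j(K_0)$ with map $j\circ\varphi_0$, and strictly past all earlier levels. Apply the Dodd--Jensen lemma to $\varphi\circ k$. It gives $K=j(K_0)$ and $\varphi\circ i^\T=j\circ\varphi_0\le\varphi\circ k$.
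\end{proof}

\section{Certified trees are played by $\Sigma$}

\begin{theorem}\label{certified}
Let $\X$ be a countable, normal, $\lambda$-tight tree on $M$ that is certified over $\ell_M$ and has last lift $\ell$. Then $\X$ is by $\Sigma$, and $\Sigma_\X=\Lambda_\ell$.
\end{theorem}

The proof occupies this section. The symbols $M_\gamma$, $E_\gamma$ and $N_\gamma$ refer to $\X$. Its last node is $z$, and we put $N_z=M_z$, with the trivial route.

\subsection{The comparison}\label{comparison}

Apply Fact \ref{woodin} again, to get a universe $\V$ that computes $\Sigma$ and $\Sigma^*$. We require that $M$, $N^*$ with its predicates, and $\X$ with its certificate be countable in $\V$. From now on $Q$ ranges over the levels of $\V$, and $R$ and $\T_Q$ are given by Fact \ref{compare} in $\V$.

For $Q\le R$ we build a $\lambda$-separated tree $\Y_Q$ on $M$, with models $P_\alpha$ and extenders $F_\alpha$. It iterates away least disagreements with $Q$, and stops when $Q\is P_\alpha$. It carries a certificate over $\ell_M$, with lifts $m_\alpha$, and Lemma \ref{structure}(c) chooses its branches. What we have to specify is the routes.

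Call a node $\alpha$ \emph{shared} if the sequence of extenders on $[0,\alpha]$ is also the sequence on a branch $[0,\alpha']$ of $\T_Q$. The two trees then have the same model at these nodes, and use the same extender next.

Certain shared nodes receive a \emph{mark}. This consists of a \emph{position} $\gamma\le z$ and a morphism $(r_\alpha,t_\alpha)$ into $m_\alpha$, with $t_\alpha$ exact. The domain of $t_\alpha$ is $M_\gamma$ or a drop level of $N_\gamma$ in $M_\gamma$, taken with its lift in the certificate of $\X$.

At a marked node, the \emph{ceiling} is $C_\alpha=t_\alpha(N_\gamma)$, and the morphism carries the rest of the route at $\gamma$ to a route for $C_\alpha$. At an unmarked node, the ceiling is $P_\alpha$, with the trivial route. For $N\is C_\alpha$, let $m_\alpha(N)$ be the restriction to $N$ of the last lift on this route. The route for $F_\alpha$ is obtained by shortening it.

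The construction \emph{fails} at $\alpha$ if $\alpha$ has a position $\gamma<z$ and $C_\alpha\is Q$. It also fails if $Q\not\is P_\alpha$ and the least disagreement is not an extender of $P_\alpha$. If it does not fail, then $F_\alpha$, or $Q$ at the last node, lies within the ceiling.

The marks are assigned as follows.
\begin{description}
\item[Root.] The root has position $0$ and the identity morphism.
\item[Copy.] Suppose $\alpha$ has position $\gamma<z$ and $F_\alpha=t_\alpha(E_\gamma)^+$. Then $\alpha+1$ has position $\gamma+1$, with the morphism given by the Shift Lemma.
\item[Inflation.] Suppose $\alpha+1$ is shared but is not a copy, its predecessor $\beta$ is marked, and $F_\alpha$ is applied to a segment extending $C_\beta$. That segment is $t_\beta(P')$ for some station $P'$. Then $\alpha+1$ has the position of $\beta$. Its morphism is that of $\beta$, restricted to the lift of $P'$ and followed by the ultrapower maps.
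\item[Limit.] Suppose a limit node is shared, and all nodes on the branch below it are marked. Then its position is the supremum of theirs, and its morphism is the direct limit.
\end{description}
No other node is marked. Positions do not decrease along a branch, and by induction $C_\alpha$ is longer than all extenders used before $\alpha$.

\begin{lemma}\label{marks}
The marks are well defined. Moreover, let $\alpha$ have position $\gamma<z$, let $\mu<\lambda(E_\gamma)$ be a cardinal of $N_\gamma$, and let $D=N_\gamma|(\mu^+)^{N_\gamma}$. Suppose that an extender with domain $D$ chosen at $\gamma$ would be applied to $P\is M_\eta$. Suppose that one with domain $t_\alpha(D)$ chosen at $\alpha$ would be applied at $\beta$. Then:
\begin{enumerate}
\item[(i)] $\beta$ is marked with position $\eta$, and $P\is\dom(t_\beta)$. In $\T_Q$, the same extender chosen at $\alpha'$ would be applied at $\beta'$.
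\item[(ii)] $t_\alpha$ and $t_\beta$ agree on $D$. If $\kappa$ is the image of $\mu$ under the exit map at $\gamma$, then $r_\alpha$ and $r_\beta$ agree on $V_{\kappa+1}$ of the exit universe.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the nodes. The root is trivial.

Suppose $\alpha+1$ is a copy of $\gamma+1$. Apply the induction hypothesis at $\alpha$ to $\crit(E_\gamma)$. It shows that $\alpha+1$ is shared, that $F_\alpha$ is applied to $t_\beta(P)$, and that the Shift Lemma applies. The new map is exact, since it commutes with two exact ultrapower maps. If $\mu<\lambda(E_\gamma)$, the new morphism agrees with the old one on the sets in (ii), and both clauses are inherited from $\alpha$. If $\mu\ge\lambda(E_\gamma)$, the two nodes in question are $\gamma+1$ and $\alpha+1$, and $t_{\alpha+1}$ is total.

Suppose $\alpha+1$ inflates a node $\xi$ of position $\gamma$, using the station $P'$, and let $\nu=\crit(F_\alpha)$. If $t_\xi(\mu)<\nu$, then $\mu<\rho(N_\gamma,P')$. By (\ref{agree}), the background of $F_\alpha$ has critical point above $r_\xi(\kappa)$. So both clauses are inherited from $\xi$.

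If $t_\xi(\mu)\ge\nu$, then an extender with critical point $t_\xi(\mu)$ chosen at $\xi$ would be applied at $\xi$. By induction, $\eta=\gamma$ and $P\is\dom(t_\xi)$. If $F_\alpha$ drops, then $\rho(P')\le\mu$, so in any case $P\is P'$. Since $t_{\alpha+1}(\mu)\ge\lambda(F_\alpha)$, the node $\beta$ is $\alpha+1$, and both clauses hold.

Suppose $\alpha$ is a limit. The positions along its branch may be eventually constant. If they are not, they form a branch $d$ of $\X$ that is cofinal in some $\gamma$ and has finitely many drops. The maps $r_\xi$ embed the direct limit universe along $d$ into the universe of $m_\alpha$. By Lemma \ref{structure}(c), $d=[0,\gamma)_\X$. So in both cases the mark is well defined.

Let $\mu_\xi$ be the preimage of $\mu$ at a large node $\xi$ of the branch. If some $t_\xi(\mu_\xi)$ is below the critical point of the rest of the branch, then $\mu_\xi=\mu$ and both clauses are inherited. Otherwise $\beta=\alpha$. By induction, $\mu_\xi\ge\lambda(E_\zeta)$ for every $\zeta$ below the position of $\xi$, so $\eta=\gamma$. Finally $P\is\dom(t_\alpha)$, by induction if the positions are eventually constant, and because $t_\alpha$ is total if they are not.
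\end{proof}

The reason for marking only shared nodes is the following.

\begin{lemma}\label{otherside}
If $\alpha$ has position $\gamma$, then $\X\rest(\gamma+1)$ is by $\Sigma$. Moreover, $t_\alpha$ is the second coordinate of a morphism from the standard lift of $\dom(t_\alpha)$ in $\X$ to the standard lift at $\alpha'$ in $\T_Q$.
\end{lemma}

\begin{proof}
Define the first coordinates by the same recursion, using the standard certificates of $\X$ and $\T_Q$. Morphisms carry standard routes to standard routes. Clause (i) of Lemma \ref{marks} locates the predecessors in $\T_Q$, and the proof of (ii) applies to the new maps. Suppose the positions increase to a limit $\gamma$. Then the new maps embed the direct limit of the standard universes along $[0,\gamma)_\X$ into a universe of $\T_Q$. By Lemma \ref{structure}(c), $\Sigma$ chooses that branch.
\end{proof}

The construction of $\Y_Q$ can be carried out in $\V$. Its image in an iterate of $\V$ is again played by $\Sigma$ and $\Sigma^*$. It makes sense with any initial segment of $Q$ as target. If two targets agree below some ordinal, then their trees, marks and certificates agree as long as the extenders used are shorter than that ordinal.

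When the construction for $Q$ ends at $\alpha$ without failing, put $m_Q=m_\alpha(Q)$. Lemmas \ref{shorten} and \ref{structure}(a) give
\begin{equation}\label{cohere}
m_N=m_Q\rest N\quad\text{for }N\is Q.
\end{equation}

\subsection{Iterating past the levels}

Call $Q$ \emph{terminal} if $\Y_Q$ ends at a node with position $z$ and model $Q$.

\begin{lemma}\label{past}
Let $Q\le R$, and suppose that no earlier level is terminal.
\begin{enumerate}
\item The construction for $Q$ does not fail. Write $m_Q=(W,e)$.
\item Suppose $Q$ is the core of the preceding level $Q_0$, with anticore map $\pi$. Then there is a morphism $(j,\pi)\colon m_Q\rest Q^-\to m_{Q_0}$, with $j$ the identity on $V_{e(\mu)+1}$ for all $\mu<\rho(Q_0)$.
\item Suppose $Q$ is active, with top extender $G$ and $\kappa=\crit(G)$. Let $i$ be the ultrapower map of $\V$ by its background, and let $H$ be the background of the top level of $W$. Then $\crit(H)=\kappa$. For $B\in V_{\kappa+1}^W$, the sets $i_H(B)$ and $i(B)$ have the same elements of rank below $\lh(H)$. Also $i(e\rest\kappa)$ agrees with $e$ below $\lh(G)$.
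\item $\Lambda_{m_Q}=\Omega_Q$.
\item If $Q<R$, then $\Y_Q$ iterates strictly past $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $Q$, and begin with (1)--(3).

\medskip\noindent\emph{Case 1. $Q$ is the core of $Q_0$.}
If $Q_0$ is sound, it is a proper initial segment of the last model of $\Y_{Q_0}$, by (5) and Fact \ref{pairs}(d). Then $\Y_Q=\Y_{Q_0}$, and (1) and (2) are immediate.

Suppose $Q_0$ is unsound. It is then the last model of $\Y_{Q_0}$, and the main branch drops. The last drop is to $Q^-$, at some node $\tau$, and the branch map from there is $\pi$. The lengths of the extenders used before $\tau$ are cardinals of $P_\tau$, so they are at most $\rho(Q_0)$. Since $Q$ and $Q_0$ agree that far, $\Y_Q=\Y_{Q_0}\rest(\tau+1)$. The same analysis applies to $\T_{Q_0}$.

The construction for $Q$ could fail only if $\tau$ has a position less than $z$ and $C_\tau\is Q^-$. Suppose this happens. Then $\tau'$ is the last node of $\T_Q$, and so is the place of the last drop in $\T_{Q_0}$. From $\tau$ and $\tau'$ onward the two main branches have the same map $\pi$. So they use the same extenders, and all their nodes are shared. The first of these extenders is applied to $Q^-$, which extends $C_\tau$, and there are no further drops. Hence all these nodes are marked.

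So the last node of $\Y_{Q_0}$ is marked and has model $Q_0$. If its position is less than $z$, the construction for $Q_0$ failed. Otherwise $Q_0$ is terminal. Both are impossible, and (1) follows.

By Lemma \ref{shorten}, the lift of $Q^-$ on the route at $\tau$ is $m_Q\rest Q^-$. The branch maps from $\tau$ form the morphism required in (2).

\medskip\noindent\emph{Case 2. $Q$ has degree $0$.}
By induction and Fact \ref{constr}(a), the construction continues without failure to a first node $\alpha$ such that $P'=P_\alpha|o(Q)$ and $Q$ have the same proper initial segments. Note that $P'\is C_\alpha$.

Suppose $Q$ is not extender-active. If $P'$ has a top extender, we use it, and are done at the next node. Otherwise $P'$ and $Q$ can differ only in their branch predicates. By (\ref{cohere}) and (4) for earlier levels, the pairs $(P',\Lambda_{m_\alpha(P')})$ and $(Q,\Omega_Q)$ give the same strategy to each proper initial segment. These strategies determine the branch predicates, so $P'=Q$.

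Now let $Q$ be active, with $G$, $\kappa$ and $i$ as in (3). Let $\Y$ be the construction up to $\alpha$. Then $i(\Y)$ is part of the construction for $i(Q)$. It extends $\Y$, because $Q^\pv\pis i(Q)$, and $\kappa\le\alpha<i(\kappa)$. By the usual reflection argument, $\kappa$ lies on the branch to $i(\kappa)$, and there is no drop between them. The branch maps from $\kappa$ to $i(\kappa)$, on models and on universes, are restrictions of $i$.

So the first extender $F$ used on this part of the branch is compatible with $G$. Neither $F^-$ nor $G$ is on the sequence of $i(Q)$. By the initial segment condition, neither is a proper initial segment of the other. Thus $F=G^+$. By its length, $F$ is chosen at $\alpha$, so $P'=Q$.

Suppose that $\alpha$ has a position $\gamma<z$ and $C_\alpha=Q$. Then $\alpha+1$ is a copy in $i(\Y)$, with position $\gamma+1$. By Lemma \ref{marks}, its predecessor $\kappa$ has a position at most $\gamma$. By elementarity, $i(\kappa)$ has the same position as $\kappa$. But positions do not decrease along branches. This proves (1).

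In $i(\Y)$, the exit lift at $\alpha$ is $m_Q$. So $H$ is the first background used between $\kappa$ and $i(\kappa)$, and the later ones have critical points at least $\lh(H)$. This gives the statements about $H$ in (3). By Lemma \ref{structure}(a), $e\rest\kappa$ is part of the map of $m_\kappa$. Hence $i(e\rest\kappa)$ is part of the map at $i(\kappa)$, which agrees with $e$ below $\lh(G)$.

\medskip\noindent\emph{Proof of (4).}
Let $Q'\le Q$ be a level and let $N\is Q'$. Follow the resurrection of $N$, applying (\ref{cohere}) and (2) at each anticore map. This gives a morphism
\begin{equation}\label{res}
(j,\sigma_{Q'}[N])\colon m_{Q'}\rest N\to m_{\Res_{Q'}[N]}.
\end{equation}
Here $j$ is the identity on $V_{\kappa+1}$ whenever $\kappa$ is the image of some $\mu<\rho(N,Q')$ under the map of $m_{Q'}$.

Let $\U$ be a $\lambda$-separated tree on $Q$, of limit length, that is by both strategies. It has a standard certificate over $m_Q$, with lifts $n_\xi$. It also has a conversion to $\V$, with coarse models $\V_\xi$ and maps $\psi_\xi\colon M^\U_\xi\to Q_\xi$. Write $m^\xi_{Q'}$ for $m_{Q'}$ as computed in $\V_\xi$. These are real lifts, because $\V_\xi$ computes $\Sigma^*$ correctly. Statements (3) and (\ref{res}) hold in $\V_\xi$ by elementarity.

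We define morphisms
\[
(r_\xi,\psi_\xi)\colon n_\xi\to m^\xi_{Q_\xi}
\]
that commute with the branch maps, beginning with $r_0=\id$.

Given $r_\xi$, go down the standard route at $\xi$, composing with (\ref{res}) at each move. For each station $P$ we get a map $r_\xi^P$. It is the first coordinate of a morphism from the lift of $P$ to $m^\xi_{Q_\xi^P}$, where $Q_\xi^P=\Res_{Q_\xi}[\psi_\xi(P)]$. Let $r'_\xi$ be the map at the last station.

We maintain that for $\zeta<\xi$ and $\mu<\lambda(E^\U_\zeta)$, the maps $r_\xi^P$ agree with $r'_\zeta$ on $V_{\bar\kappa+1}$, where $\bar\kappa$ is the exit image of $\mu$ at $\zeta$. By the clause following (\ref{res}), it suffices to maintain this for $r_\xi$.

Suppose $E^\U_\xi$ is applied to $P\is M_\beta^\U$. Let $\bar H$ be its background in the certificate, and let $i\colon\V_\beta\to\V_{\xi+1}$ be the ultrapower map. Then $Q_{\xi+1}=i(Q_\beta^P)$. Put
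\[
r_{\xi+1}([a,f]_{\bar H})=i(r_\beta^P(f))(r'_\xi(a)).
\]
The maps $r^P_\beta$ and $r'_\xi$ agree on $V_{\crit(\bar H)+1}$. The extender $r'_\xi(\bar H)$ is the $H$ of (3), for the resurrection of $\psi_\xi(E^\U_\xi)$ in $\V_\xi$. So for $B\subseteq V_{\crit(\bar H)}$,
\[
a\in i_{\bar H}(B)\iff r'_\xi(a)\in i_H(r'_\xi(B))\iff r'_\xi(a)\in i(r^P_\beta(B)).
\]
Thus $r_{\xi+1}$ is an elementary map into the universe of $i(m^\beta_{Q_\beta^P})=m^{\xi+1}_{Q_{\xi+1}}$. It commutes with the branch maps, and agrees with $r'_\xi$ below $\lh(\bar H)$.

The equation that makes $(r_{\xi+1},\psi_{\xi+1})$ a morphism holds on the range of the ultrapower map of $P$, by induction. It holds on the generators of $E_\xi^\U$ by the last part of (3). Here we use that $Q_\beta^P$ and the resurrected exit level agree below $\kappa=\crit(i)$, so that the maps of their lifts do too. Hence the equation holds everywhere.

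At limits we take direct limits. In particular, we can do this along $b=\Omega_Q(\U)$. It embeds the direct limit of the universes of the $n_\xi$ along $b$ into the universe of $m^b_{Q_b}$. By Lemma \ref{structure}(c), $b=\Lambda_{m_Q}(\U)$. Now (4) follows from Fact \ref{pairs}(a).

\medskip\noindent\emph{Proof of (5).}
Suppose $\Y_Q$ ends with model $Q$, and its main branch does not drop. The branch maps form a morphism from $\ell_M$ to $m_Q$. By Lemma \ref{pullback} and (4), $i^{\Y_Q}$ maps $(M,\Sigma)$ into $(Q,\Omega_Q)$ as a pair. By the Dodd--Jensen lemma, $\T_Q$ does not iterate strictly past $Q$. So $Q=R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{certified}]
We show that some level is terminal. Suppose none before $R$ is. By Lemma \ref{past}(4), $i^{\T_R}$ maps $(M,\Sigma)$ into $(R,\Lambda_{m_R})$ as a pair. By Lemma \ref{dj}, $\Y_R$ has last model $R$, its main branch does not drop, and $i^{\Y_R}\le i^{\T_R}$. As in the proof of (5), $i^{\Y_R}$ is a map of pairs. So the Dodd--Jensen lemma gives the reverse inequality.

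The two main branches therefore use the same extenders. Every node on the main branch of $\Y_R$ is shared, and since there are no drops, every such node is marked. The last one has position $z$, because the construction does not fail. So $R$ is terminal.

Let $Q$ be the first terminal level, and let $t$ be the map in the mark at the last node of $\Y_Q$. By Lemma \ref{otherside}, $\X$ is by $\Sigma$. By Lemmas \ref{otherside}, \ref{pullback} and \ref{past}(4),
\[
\Sigma_\X=(\Sigma_{\T_Q})^t=\Omega_Q^t=\Lambda_{m_Q}^t=\Lambda_\ell.\qedhere
\]
\end{proof}

\section{Full normalization}

\subsection{Ultrapowers of routes}

\begin{lemma}\label{condense}
Let $P\pis P'$ be of type 1, with $\rho=\rho(P)=\rho(P,P')<o(P)$. Let $F$ be a weakly amenable extender over $P'$ with $\kappa=\crit(F)<\rho$. Let
\[
i\colon P\to\bar P=\ult(P,F),\qquad i'\colon P'\to\bar P'=\ult(P',F)
\]
be the ultrapower maps, and let $\sigma\colon\bar P\to i'(P)$ be the factor map. Suppose both ultrapowers have type 1, and $\bar P'$ has a lift $(W,\varphi)$. Put $\bar\rho=\sup i``\rho$.
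\begin{enumerate}
\item[(a)] Either $\sigma=\id$ and $\bar P=i'(P)$, or $\bar P\pis i'(P)$. Also $\bar\rho=\rho(\bar P)=\rho(\bar P,\bar P')$.
\item[(b)] There is a nearly elementary $\sigma^*\colon\varphi(\bar P)\to\varphi(i'(P))$ in $W$ that is the identity below $\varphi(\bar\rho)$ and satisfies $\sigma^*\circ\varphi=\varphi\circ\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two ultrapowers use the same functions with range bounded in $\rho$, namely those in $P|\rho$. So $\sigma$ is the identity below $\bar\rho$. It is nearly elementary by {\L}o\'s's theorem. Hence $\bar P$ is the premouse of a mouse pair, and is solid.

The usual preservation of projecta and solidity witnesses gives $\rho(\bar P)=\bar\rho$ and $p(\bar P)=i(p(P))$. Moreover, $\bar P$ is generated by $\bar\rho$ together with $q=\langle i(p(P)),i(\rho)\rangle$. The parameter $i(\rho)$ is needed only when $P^+$ has type 1B. In that case $\rho$ is regular in $P$ and less than $\rho^-(P)$, so $i(\rho)=\bar\rho$. Thus $\bar P$ is sound.

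If $\rho$ is a limit cardinal of $P'$, then $\bar\rho$ is a limit cardinal of $\bar P'$. If $\rho$ is a successor cardinal, then $i'$ is continuous at $\rho$, because $\rho\le\rho^-(P')$. In both cases $\bar\rho$ is a cardinal of $\bar P'$, and $\bar\rho\le\rho^-(\bar P')$. So the last part of (a) will follow from the first.

Suppose $\sigma$ is not onto. Consider its restriction to the reducts, and the $\Sigma_1$ theory of $\bar\rho\cup\{q\}$ in the reduct of $\bar P$. If the restriction has bounded range, this theory belongs to $i'(P)$. If the range is cofinal, the restriction is $\Sigma_1$-elementary. Then $\bar\rho<\rho(i'(P))$, since otherwise $i'(P)$ would be generated by $\bar\rho\cup\{\sigma(q)\}$. So again the theory belongs to $i'(P)$.

Thus $\bar P\in i'(P)$, and Fact \ref{cond} applies. Its second alternative is impossible. An index is not a cardinal, so we would have $\crit(\sigma)>\bar\rho$. Then $\bar P$ would collapse $\crit(\sigma)$, which is a cardinal of the ultrapower in that alternative. This proves (a).

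For (b) we may assume $\sigma\ne\id$. The map $\sigma$ is determined by a rule: evaluate each Skolem term with arguments from $\bar\rho\cup\{q\}$ in the reduct of $i'(P)$, replacing $q$ by $\sigma(q)$. The assertion that this rule defines a nearly elementary map is $\Pi_2$ over that reduct. If $P^+\pis P'$, then $\varphi$ preserves such assertions.

If $P^+=P'$, then $\rho(i'(P))=\bar\rho$, so $\sigma$ is bounded on the reducts by the argument above. With a bound as a further parameter the assertion is $\Pi_1$, and again $\varphi$ preserves it. The transferred rule defines $\sigma^*$.
\end{proof}

In the next two lemmas, $F$ has a fixed exit lift. We assume that it has the agreement required to form $\ult(\ell,F)$ for the lifts $\ell$ in question. The premouse part of the first lemma is in \cite[\S6.1]{nitcis}.

\begin{lemma}\label{commute}
Let $E$ be the top extender of $N$, with exit lift $m$, and let $E$ apply to $P$, with lift $\ell$. Let $\crit(F)<\lambda(E)$. Let $\bar E$ be the top extender of $\ult(N,F)$, with exit lift $\ult(m,F)$. Then
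\[
\ult(\ult(\ell,E),F)=
\begin{cases}
\ult(\ell,\bar E)&\text{if }\crit(E)<\crit(F),\\
\ult(\ult(\ell,F),\bar E)&\text{otherwise.}
\end{cases}
\]
The same holds for the premice, and the maps from $P$ agree.
\end{lemma}

\begin{proof}
Let $a=[c,g]_F$ be a finite subset of $\lambda(\bar E)$, and let $B\subseteq[\crit(E)]^{|a|}$ belong to $P$. By {\L}o\'s's theorem,
\[
a\in i_F(i_E(B))\iff g(u)\in i_E(B)\text{ for $F_c$-almost all }u\iff a\in i_{\bar E}(i_F(B)).
\]
On both sides, the premouse is generated by $\lambda(\bar E)$ and the image of $P$. So the two premice are equal. The same calculation with the two backgrounds identifies the universes. The two lift maps agree on the generators just named.
\end{proof}

\begin{lemma}\label{transport}
Let a route for an active $N$ be given, with stations $P_i$, lifts $\ell_i$, and $E$ the top extender of $N$. Suppose that $\crit(F)$ is less than $\lambda(E)$ and $\rho(N,P_0)$, that each $\ult(P_i,F)$ has type 1, and that $\ult(\ell_0,F)$ is a lift. Then the $\ult(\ell_i,F)$ form a route for $\ult(N,F)$, with stations $\ult(P_i,F)$.
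\end{lemma}

\begin{proof}
Proceed down the route, applying Lemma \ref{condense} to $P_{i+1}\pis P_i$. Part (a) gives the required order of the stations and of their projecta.

Suppose $\ell_{i+1}$ comes from $\ell_i$ by a step with map $\tau$. Let $i^*$ be the ultrapower map of the universe of $\ell_i$. Then $\ult(\ell_{i+1},F)$ comes from $\ult(\ell_i,F)$ by the step with map $i^*(\tau)\circ\sigma^*$, where $\sigma^*$ is given by part (b).

Suppose instead that there is a detour, and let $E'$ be the top extender of $P_i$. Lemma \ref{commute}, applied to $\dom(E')$, gives
\[
\ult(\ell_i^\pv,F)=\ult(\ell_i,F)^\pv.
\]
When $\crit(E')<\crit(F)$, this uses Fact \ref{constr}(c) to see that $i^*$ fixes the universe of $\ell_i\rest\dom(E')$. The step from $\ell_i^\pv$ is now transported as before. It is again a detour, because the ultrapower map of $P_i$ is continuous at $\lambda(E')$.
\end{proof}

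\subsection{The construction}

Let $\X_0$ be a normal $\lambda$-tight tree, certified over $\ell_M$, with last lift $n_0$. Let $\U$ be a normal $\lambda$-tight tree on its last model that is by $\Lambda_{n_0}$. Let $F_\xi$ be the extenders of $\U$, and $n_\xi$ the lifts in its standard certificate.

We construct certified normal $\lambda$-tight trees $\X_\xi$ with last model $M_\xi^\U$ and last lift $n_\xi$. We assume that every ultrapower formed along the way has type 1.

Given $\X_\xi$, let $\alpha_\xi$ be its first node whose extender is longer than $F_\xi$, or its last node if there is none. Then $F_\xi$ is on the sequence of the model at $\alpha_\xi$. All later trees will agree with $\X_\xi$ through this node and use $F_\xi$ there. In particular, the $\alpha_\xi$ increase.

We specify the route for $F_\xi$. Let $N$ be the segment with top extender $F_\xi$. If $\alpha_\xi$ is the last node, take the standard route. Otherwise let $E$ be the extender of $\X_\xi$ at $\alpha_\xi$, and let $N'$ be its level.
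\begin{itemize}
\item If $\lh(F_\xi)<\lambda(E)$, shorten the route for $N'$.
\item If $\lh(F_\xi)>\lambda(E)$, follow the route for $N'$ to its last lift $\ell$, and continue with the standard route for $N$ from $\ell^\pv$. The first new move is a detour.
\end{itemize}
Lemmas \ref{shorten} and \ref{structure}(a), with (\ref{local}), give the following.
\begin{equation}\label{match}
\parbox{0.86\textwidth}{If $A$ is $N$ or a drop level of $N$ in $M_\xi^\U$, then $A$ has the lift $n_\xi\rest A$ on this route. Drop levels of $N$ that extend $N'$ keep their lifts from $\X_\xi$.}
\end{equation}

\paragraph{Successor stages.}
Let $F=F_\xi$, let $\kappa=\crit(F)$, and let $\eta$ be the $\U$-predecessor of $\xi+1$. Extend $\X_\xi\rest(\alpha_\xi+1)$ by $F$. Say that $F$ is applied to a segment $P$ of the model at $\beta$. Then $\alpha_\zeta<\beta\le\alpha_\eta$ for all $\zeta<\eta$, so $\beta$ is a node of $\X_\eta$.

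If $F$ drops in $\U$, then $\beta=\alpha_\eta$ and $P$ is the level to which it drops there. By (\ref{match}), the new lift is $n_{\xi+1}$. We let $\X_{\xi+1}$ end here.

Suppose $F$ does not drop in $\U$. Let $M_\gamma$, $E_\gamma$, $N_\gamma$ and $\ell_\gamma$ now refer to $\X_\eta$. If $\beta$ is its last node, then $P=M_\beta$. Otherwise $\kappa<\lambda(E_\beta)$, and $P$ is a station of the route of $\X_\eta$ at $\beta$, with the same lift. Discard the stations above $P$ at that node.

For each node $\gamma\ge\beta$ of $\X_\eta$, the tree $\X_{\xi+1}$ has a node
\[
u(\gamma)=\alpha_\xi+1+(\gamma-\beta).
\]
Its model, lift and route are the ultrapowers by $F$ of those at $\gamma$. The necessary agreement holds by (\ref{agree}) and Lemma \ref{structure}(a). We verify by induction on $\gamma$ that this gives a certified tree.

Once the lift at $u(\gamma)$ is known to be a lift, Lemma \ref{transport} supplies the route for the top extender $\bar E_\gamma$ of $\ult(N_\gamma,F)$. The lengths increase, since $\ult(N_\gamma,F)^\pv$ is a cardinal initial segment of the later ultrapowers, and $\lambda(\bar E_\beta)>\lambda(F)$.

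Let $E_\gamma$ be applied to $P'\is M_\delta$.
\begin{itemize}
\item If $\crit(E_\gamma)<\kappa$, then $\delta\le\beta$ and $\bar E_\gamma$ has the same domain as $E_\gamma$. So it is applied to $P'$ at $\delta$, and by (\ref{match}) the lift of $P'$ is unchanged.
\item If $\crit(E_\gamma)\ge\kappa$, then $\delta\ge\beta$ and $\bar E_\gamma$ is applied to $\ult(P',F)$ at $u(\delta)$. This is because the ultrapower maps of the $N_\zeta$ agree below the $\lambda(E_\zeta)$, and Lemma \ref{condense}(a) computes the new projecta.
\end{itemize}
In both cases, Lemma \ref{commute} shows that the next model and lift are the ones prescribed.

At a limit $\gamma>\beta$, take the branch given by Lemma \ref{structure}(c). A tail of it is the image under $u$ of a tail of a cofinal branch $d$ of $\X_\eta\rest\gamma$. The ultrapower maps embed the direct limit universe along $d$ into the new one. So $d=[0,\gamma)$, by the same lemma. The ultrapower by $F$ commutes with this direct limit, so the new model and lift are as prescribed.

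The last lift of $\X_{\xi+1}$ is $\ult(n_\eta,F)$, which is $n_{\xi+1}$ by (\ref{match}).

\paragraph{Limit stages.}
Let $\xi$ be a limit, and fix $\eta<_\U\xi$ above the drops on $[0,\xi)_\U$. Each later step of this branch moves the nodes $\gamma\ge\beta$ to $u(\gamma)$, and fixes the others. The values of $\beta$ increase, so a node that is fixed once stays fixed. Let $D$ be the final segment of nodes of $\X_\eta$ that are always moved. It contains the last node.

The tree $\X_\xi$ consists of the union of the $\X_\zeta\rest(\alpha_\zeta+1)$ for $\zeta<\xi$, followed by one node for each $\gamma\in D$. The model, lift and stations at that node are the direct limits along the images of $\gamma$. Stations are discarded only finitely often, so this makes sense. The last lift is $n_\xi$. We verify by induction on $\gamma\in D$ that the tree is certified.

Suppose $\gamma$ is a limit ordinal or is $\min D$. Then its model and lift are the direct limits along a cofinal branch of the preceding part of $\X_\xi$, which is found as follows.
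\begin{itemize}
\item If $\gamma>\min D$, take the image of a tail of $[0,\gamma)$.
\item If $\gamma=\min D$ and its image is $\beta$ at some step, the same is true at all later steps. The branch then passes through the corresponding nodes $\alpha_\zeta+1$.
\item In the remaining case $\gamma=\min D$ is a limit ordinal. Each node on the branch to an image of $\gamma$ eventually comes to rest on that branch, and these resting places form the branch we want.
\end{itemize}
The second case is immediate, and in the other two we interchange two direct limits.

This is the branch given by Lemma \ref{structure}(c). That is clear if $\gamma$ is the last node. Otherwise, at each stage the universe at the image of $\gamma$ agrees with the last universe below the length of the first background used at that node, counting detours. These lengths are eventually mapped to one another. So the limit universe agrees with that of $n_\xi$ up to an inaccessible above all the earlier backgrounds, as the lemma requires.

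Next consider the route at $\gamma$. The limit model is now known to be wellfounded. By Lemma \ref{condense}(a), at each step a station either goes to its image under the ultrapower map of the station above, or to a proper initial segment of that image. Going down the stations in order, we see that the second alternative occurs only finitely often. From some stage on, then, all factor maps are the identity and the route is moved by the ultrapower maps. Its image is a route at the limit.

Finally consider $\gamma+1$. At every stage, its model and lift are ultrapowers by the extender at the image of $\gamma$. The predecessor either is eventually fixed, or is the image of a member of $D$. In both cases the ultrapower relation passes to the direct limit. This completes the construction.

\medskip
Given a finite maximal stack $s$ of normal $\lambda$-tight trees by $\Sigma$, start with the trivial tree and apply the construction to each tree of $s$ in turn. Call the result $X(s)$. We say that $s$ is \emph{simple} if no ultrapower formed in this process has type 2. Detours begin at premice of degree $0$. So this is a condition on the models and drop levels alone, and does not depend on the certificates.

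\begin{theorem}[Siskind--Steel]\label{main}
Assume $\adp$. Let $(M,\Sigma)$ be a strongly stable mouse pair, and let $s$ be a simple stack on it with last pair $(N,\Sigma_s)$. Then exactly one normal $\lambda$-tight tree on $(M,\Sigma)$ has last pair $(N,\Sigma_s)$.
\end{theorem}

\begin{proof}
The tree $X(s)$ is certified over $\ell_M$ and has last model $N$. Its last lift $\ell$ is the last lift in the standard conversion of $s$, so $\Lambda_\ell=\Sigma_s$. By Theorem \ref{certified}, $X(s)$ is by $\Sigma$ and $\Sigma_{X(s)}=\Sigma_s$.

A normal $\lambda$-tight tree with last model $N$ always uses the least extender of its current model that is not on the sequence of $N$. So at most one such tree is by $\Sigma$.
\end{proof}

\begin{corollary}
Assume $\adp$, and let $(M,\Sigma)$ be a strongly stable mouse pair. If $s$ and $t$ are simple stacks by $\Sigma$ with the same last model, then $\Sigma_s=\Sigma_t$.
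\end{corollary}

\begin{proof}
By the uniqueness argument just given, $X(s)=X(t)$.
\end{proof}

\end{document}
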